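\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ext}{\mbox{$\bigwedge$}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\re}{Re}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\title{Optimal tropical bounds for eigenvalues of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a complex $n\times n$ matrix, with eigenvalues $\lambda_i$ and tropical eigenvalues $\gamma_i$, both listed by nonincreasing modulus. For every zero pattern and every $k$, we identify the best constant $C$ in the inequality $|\lambda_1\dotsm\lambda_k|\leq C\gamma_1\dotsm\gamma_k$ of Akian, Gaubert and Marchesini: it is attained by a matrix whose nonzero entries have modulus one. It follows that their constant $n!/(n-k)!$ for full matrices can be replaced by $(n/\sqrt k)^k$. We show that this value is exactly optimal when $k$ divides $n^2$, asymptotically optimal when $k=o(n)$, and optimal up to an absolute factor for all $1\leq k\leq n$.
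\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: the bounds of Friedland and of Akian, Gaubert, and Marchesini}
Friedland~\cite{friedland} compared the Perron root $\rho(A)$ of a nonnegative matrix with its maximal cycle mean $\rho_{\max}(A)$. He proved that
\begin{equation}\label{e-friedland}
\rho_{\max}(A)\leq\rho(A)\leq\rho(\pat A)\,\rho_{\max}(A)\enspace,
\end{equation}
where the \emph{pattern} $\pat A$ is the $0/1$ matrix marking the nonzero entries of $A$. Neither inequality can be improved, whatever the pattern.

The number $\rho_{\max}(A)$ is the first of the \emph{tropical eigenvalues} $\gamma_1\geq\dots\geq\gamma_n$. These are defined for any $A\in\C^{n\times n}$ by an optimal assignment problem on the moduli of the entries, and $O(n^3)$ operations suffice to find them~\cite{gassner}. Number the eigenvalues of $A$ so that $|\lambda_1|\geq\dots\geq|\lambda_n|$. Akian, Gaubert and Marchesini~\cite{agm} extended the upper bound in~\eqref{e-friedland} to
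\begin{equation}\label{e-agm}
|\lambda_1\dotsm\lambda_k|\leq\rho\big(\ext^k_{\per}(\pat A)\big)\,\gamma_1\dotsm\gamma_k,
\qquad k\in[n]:=\{1,\dots,n\}\enspace,
\end{equation}
where $\ext^k_{\per}P$ is the matrix of permanents of the $k\times k$ submatrices of $P$. For a matrix without zero entries, the constant equals $n!/(n-k)!$. They showed that~\eqref{e-agm} is an equality for monomial matrices, and that it is strict for $k=n\geq3$ when all the entries have modulus one. This leaves the problem of finding the best constant.

\subsection{Main result}
For a $0/1$ matrix $P$, let $\rho_k(P)$ be the largest value of $|\lambda_1\dotsm\lambda_k|$ over the matrices obtained from $P$ by replacing each $1$ by a complex number of modulus one. We prove (Theorem~\ref{thm-main}) that every complex matrix satisfies
\begin{equation}\label{e-main}
|\lambda_1\dotsm\lambda_k|\leq\rho_k(\pat A)\,\gamma_1\dotsm\gamma_k\enspace,
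\end{equation}
and that this constant is the best possible for every pattern and every $k$. As a consequence (Corollary~\ref{cor-explicit}), if $A$ has $\nu$ nonzero entries, then
\begin{equation}\label{e-explicit}
|\lambda_1\dotsm\lambda_k|\leq\Big(\frac{\nu}{k}\Big)^{k/2}\gamma_1\dotsm\gamma_k
\leq\Big(\frac{n}{\sqrt k}\Big)^{k}\gamma_1\dotsm\gamma_k\enspace.
\end{equation}
For full matrices, this gains a factor of at least $k!/k^{k/2}$ over~\eqref{e-agm}. When $n=20$ and $k=16$, for instance, the constant drops from about $10^{17}$ to $5^{16}\approx1.5\cdot10^{11}$, which is optimal.

We then evaluate the best constant $C_{n,k}$ valid for all $n\times n$ matrices (Theorem~\ref{thm-full}). There is an absolute constant $c>0$ such that
\begin{equation}\label{e-sharp}
c\,\Big(\frac{n}{\sqrt k}\Big)^{k}\leq C_{n,k}\leq\Big(\frac{n}{\sqrt k}\Big)^{k}
\qquad\text{for all }1\leq k\leq n\enspace.
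\end{equation}
Note that the loss is $c$, and not $c^k$. The right inequality is an equality when $k$ divides $n^2$, and the ratio of its two sides tends to $1$ as $k/n\to0$. It is strict when $k=2$ and $n$ is odd. We do not have a closed formula for $C_{n,k}$ in general, and we do not know whether the ratio also tends to $1$ when $k$ is proportional to $n$.

Finally, the lower bound in~\eqref{e-friedland} extends to all $k$, with constant $1$, in geometric mean over the arguments of the entries (Theorem~\ref{thm-lower}).

\subsection{Related work}
The closest result is~\eqref{e-agm}; see also the thesis~\cite{marchesini}. We are not aware of an earlier improvement of its constant. Its model is the inequality of Hadamard, Ostrowski and P\'olya for the roots of a polynomial~\cite{ostrowski}. Akian, Gaubert and Sharify~\cite{ags} extended the latter to matrix polynomials, using tropical roots built from the norms of the coefficients. For the pencil $\zeta I-A$, such roots depend only on a norm of $A$, so they do not control the ratio studied here. Over the field of Puiseux series, Akian, Bapat and Gaubert~\cite{abg04,abg16} proved the analogous majorization, with no constant and with generic equality.

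Real entrywise powers of a matrix already appear in~\cite{friedland}. We let the exponent be complex, as in Thorin's proof of the Riesz convexity theorem, and apply Vesentini's theorem on the spectral radius~\cite{vesentini}. The average used in our lower bound is an analogue of the Ronkin function of an amoeba~\cite{passare}.

Matrices with entries of modulus one and $k$ eigenvalues of modulus $n/\sqrt k$ occur in spectral graph theory. Nikiforov~\cite{nikiforov} constructed real symmetric ones, for special values of $k$ and $n$, from Kronecker products and a method of Kharaghani~\cite{kharaghani}. Proposition~\ref{prop-block} is a complex version of that construction. To reach all pairs $(n,k)$ in~\eqref{e-sharp}, we deform it so as to raise the rank while changing the moduli of the entries only to second order (Proposition~\ref{prop-flat}).

Section~\ref{sec-prelim} collects the facts we need on tropical eigenvalues and subharmonic functions. Section~\ref{sec-main} contains the upper bound, and Section~\ref{sec-lower} the lower bound. In Section~\ref{sec-opt}, we prove~\eqref{e-sharp}, and we show that~\eqref{e-main} yields P\'olya's constant for companion matrices.

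\section{Preliminary results}\label{sec-prelim}

\subsection{Notation}
We write $|A|$ for the entrywise modulus, $A\circ B$ for the entrywise product, and $\|A\|_F$ for the Frobenius norm. Inequalities between matrices are entrywise. A \emph{phase matrix} is a matrix all of whose entries have modulus one. If $A$ is nonnegative and $z\in\C$, then $A^{[z]}$ has entries $\exp(z\log a_{i,j})$ where $a_{i,j}>0$, and $0$ elsewhere. We set $\ee(x)=\exp(2\pi\ii x)$. The \emph{Fourier matrix} $F_n=(\ee(xy/n))_{x,y\in[n]}$ is a phase matrix, and $F_n/\sqrt n$ is unitary.

\subsection{Tropical eigenvalues}
A \emph{partial permutation} $\sigma$ is a permutation of a possibly empty subset $I$ of $[n]$. Its size is $|\sigma|=\#I$, and its weight is $w_A(\sigma)=\prod_{i\in I}a_{i,\sigma(i)}$. There are at most $2^nn!$ partial permutations, and
\begin{equation}\label{e-det}
\det(\zeta I-A)=\sum_\sigma\pm\, w_A(\sigma)\,\zeta^{n-|\sigma|}\enspace.
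\end{equation}

\begin{defn}[See~\cite{abg04,agm}]
The \emph{tropical eigenvalues} of $A\in\C^{n\times n}$ are the unique numbers $\gamma_1\geq\dots\geq\gamma_n\geq0$ such that, for all $t>0$,
\[
q_A(t):=\max_\sigma|w_A(\sigma)|\,t^{n-|\sigma|}=\prod_{i=1}^n\max(t,\gamma_i)\enspace.
\]
We put $\Gamma_k(A)=\gamma_1\dotsm\gamma_k$ and $\Lambda_k(A)=|\lambda_1\dotsm\lambda_k|$.
\end{defn}

\begin{lem}\label{lem-trop}
Let $A,B\in\C^{n\times n}$ and $k\in[n]$.
\begin{itemize}
\item[(a)] If $|A|\leq\beta|B|$ with $\beta>0$, then $\Gamma_k(A)\leq\beta^k\Gamma_k(B)$.
\item[(b)] $\Gamma_k(|A|^{[x]})=\Gamma_k(A)^x$ for all $x>0$, and $\Gamma_k(\pat A)\leq1$.
\item[(c)] $\Lambda_k(A)\leq2^nn!\,\Gamma_k(A)$.
\end{itemize}
\end{lem}
\begin{proof}
If $x_1\geq\dots\geq x_n\geq0$, then $x_1\dotsm x_k=\inf_{t>0}t^{k-n}\prod_i\max(t,x_i)$, the infimum being approached as $t\downarrow x_k$. Hence
\[
\Gamma_k(A)=\inf_{t>0}t^{k-n}q_A(t)\enspace.
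\]
Now (a) and (b) follow from $q_A(\beta t)\leq\beta^nq_B(t)$, $q_{|A|^{[x]}}(t^x)=q_A(t)^x$ and $q_{\pat A}(1)=1$. The same identity for $x_i=|\lambda_i|$, together with Jensen's formula, gives
\begin{equation}\label{e-jensen}
\Lambda_k(A)=\inf_{t>0}\;t^{k-n}\exp\int_0^1\log\big|\det(t\ee(\theta)I-A)\big|\,d\theta\enspace.
\end{equation}
By~\eqref{e-det}, this determinant has modulus at most $2^nn!\,q_A(t)$, which proves (c).
\end{proof}

\subsection{Subharmonic functions}
We count the constant $-\infty$ as a subharmonic function, and refer to~\cite{ransford} for background.

\begin{thm}[Vesentini, \cite{vesentini}]\label{thm-ves}
If $z\mapsto M(z)$ is a holomorphic map from $\C$ to a space of square matrices, then $z\mapsto\log\rho(M(z))$ is subharmonic.
\end{thm}

The matrix $\ext^kM$ of $k\times k$ minors of $M$ has spectral radius $\Lambda_k(M)$. So $z\mapsto\log\Lambda_k(M(z))$ is subharmonic as well. We shall combine this with the Phragm\'en--Lindel\"of principle, in the following form.

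\begin{lem}\label{lem-pl}
Let $u$ be subharmonic on $\C$ and bounded above on $\{\re z>0\}$. Then $u(z)\leq\sup_{y\in\R}u(\ii y)$ whenever $\re z>0$.
\end{lem}
\begin{proof}
For $\varepsilon>0$, apply the maximum principle to $u(z)-\varepsilon\log|1+z|$ on the half-disk $\{\re z\geq0,\ |z|\leq R\}$. Let $R\to\infty$, and then $\varepsilon\to0$.
\end{proof}

\section{Main result}\label{sec-main}

For a nonnegative $n\times n$ matrix $B$ and $k\in[n]$, define
\[
\rho_k(B)=\max\{\Lambda_k(W\circ B)\mid W\text{ is a phase matrix}\}\enspace.
\]
Since $\rho(Z)\leq\rho(|Z|)$ for all $Z$, the number $\rho_1(B)$ is the Perron root of $B$.

\begin{thm}\label{thm-main}
Let $P$ be an $n\times n$ matrix with entries in $\{0,1\}$, and let $k\in[n]$. Every $A\in\C^{n\times n}$ with $\pat A\leq P$ satisfies
\[
|\lambda_1\dotsm\lambda_k|\leq\rho_k(P)\,\gamma_1\dotsm\gamma_k\enspace.
\]
No smaller nonnegative constant is valid for all the matrices with pattern $P$.
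\end{thm}

We derive the theorem from an inequality for entrywise products.

\subsection{An inequality for Hadamard products}

\begin{lem}\label{lem-mono}
If $|Z|\leq B$, then $\Lambda_k(Z)\leq\rho_k(B)$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm-ves}, $\log\Lambda_k(Z)$ is subharmonic in each entry of $Z$. The maximum principle lets us move the entries to the circles $|z_{i,j}|=b_{i,j}$, one at a time, without decreasing $\Lambda_k$.
\end{proof}

\begin{thm}\label{thm-product}
For all nonnegative $n\times n$ matrices $A$ and $B$, and all $k\in[n]$,
\[
\rho_k(B\circ A)\leq\rho_k(B)\,\Gamma_k(A)\enspace.
\]
\end{thm}
\begin{proof}
Fix a phase matrix $W$, and consider the holomorphic map $Z(z)=W\circ B\circ A^{[z]}$. We must show that $\Lambda_k(Z(1))\leq\rho_k(B)\Gamma_k(A)$.

Let $\beta>0$ bound the entries of $B$. If $x=\re z>0$, then $|Z(z)|\leq\beta A^{[x]}$, so Lemma~\ref{lem-trop} gives
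\begin{equation}\label{e-crude}
\Lambda_k(Z(z))\leq2^nn!\,\beta^k\,\Gamma_k(A)^x\enspace.
\end{equation}
This settles the case $\Gamma_k(A)=0$. Otherwise, put
\[
u(z)=\log\Lambda_k(Z(z))-(\re z)\log\Gamma_k(A)\enspace.
\]
This function is subharmonic on $\C$, and by~\eqref{e-crude} it is bounded above on $\{\re z>0\}$. For real $y$ we have $|Z(\ii y)|\leq B$, so $u(\ii y)\leq\log\rho_k(B)$ by Lemma~\ref{lem-mono}. Lemma~\ref{lem-pl} now yields $u(1)\leq\log\rho_k(B)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}
If $\pat A\leq P$, then $|A|=P\circ|A|$, and Theorem~\ref{thm-product} gives
\[
\Lambda_k(A)\leq\rho_k(|A|)\leq\rho_k(P)\,\Gamma_k(A)\enspace.
\]
Conversely, suppose that $C\geq0$ is valid for the pattern $P$. Choose $Z$ with $|Z|=P$ and $\Lambda_k(Z)=\rho_k(P)$. Then $\rho_k(P)\leq C\,\Gamma_k(P)\leq C$, by Lemma~\ref{lem-trop}(b).\qed

\subsection{Explicit constants}
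Any estimate of $\Lambda_k$ for matrices with entries in the unit disk now becomes a tropical bound.

\begin{cor}\label{cor-explicit}
For every $0/1$ matrix $P$ and every integer $r\geq1$,
\[
\rho_k(P)\leq\rho\big(\ext^k_{\per}P\big)
\qquad\text{and}\qquad
\rho_k(P)\leq\Big(\frac{\|P^r\|_F^2}{k}\Big)^{k/(2r)}\enspace.
\]
In particular, \eqref{e-agm} and~\eqref{e-explicit} hold.
\end{cor}
\begin{proof}
Let $|Z|=P$. The first bound follows from $|\ext^kZ|\leq\ext^k_{\per}P$. For the second, we use the inequality of arithmetic and geometric means, and then Schur's inequality for $Z^r$:
\[
k\,\Lambda_k(Z)^{2r/k}\leq\sum_{i=1}^n|\lambda_i(Z)|^{2r}\leq\|Z^r\|_F^2\leq\|P^r\|_F^2\enspace.
\]
The case $r=1$ and Theorem~\ref{thm-main} give~\eqref{e-explicit}.
\end{proof}

\begin{rmk*}
We have $n!/(n-k)!=n^k\prod_{j<k}(1-j/n)\geq n^kk!/k^k$. So the gain over~\eqref{e-agm} for full matrices is at least $k!/k^{k/2}$, which is at least $\max(1,(\sqrt k/e)^k)$.
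\end{rmk*}

\section{Lower bound}\label{sec-lower}

A phase matrix can be nilpotent, so a lower bound for an individual matrix needs non-degeneracy assumptions, such as those of~\cite{agm}. No assumption is needed once we average over the arguments of the entries. We start from a uniform version of the generic asymptotics of~\cite{abg04}.

\begin{lem}\label{lem-generic}
Let $A$ be a nonnegative matrix such that the logarithms of its nonzero entries are linearly independent over $\mathbb Q$. If $\gamma_i>0$, then $|\lambda_i(W\circ A^{[x]})|/\gamma_i^x\to1$ as $x\to+\infty$, uniformly in the phase matrix $W$.
\end{lem}
\begin{proof}
Let $\gamma=\gamma_i$, and let $\{a+1,\dots,b\}$ be the set of indices $j$ with $\gamma_j=\gamma$. Consider the partial permutations attaining the maximum in $q_A(\gamma)$. The one-sided derivatives of $q_A$ at $\gamma$ show that their least size is $a$ and their largest size is $b$. Choose two of them, $\sigma_0$ and $\sigma_1$, with these sizes.

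Any maximizer $\sigma$ has size $(1-\tau)a+\tau b$ for some rational $\tau\in[0,1]$, and
\[
\log w_A(\sigma)=(1-\tau)\log w_A(\sigma_0)+\tau\log w_A(\sigma_1)\enspace.
\]
By linear independence, the $0/1$ matrices of $\sigma,\sigma_0,\sigma_1$ satisfy the same linear relation. This forces $\sigma\in\{\sigma_0,\sigma_1\}$. Hence, by~\eqref{e-det},
\[
q_A(\gamma)^{-x}\det\big(\gamma^xyI-W\circ A^{[x]}\big)=\omega_0y^{n-a}+\omega_1y^{n-b}+o(1)\enspace,
\]
where $|\omega_0|=|\omega_1|=1$, and the coefficients of the remainder tend to $0$ uniformly in $W$. Fix $\eta\in(0,1)$. For large $x$, Rouch\'e's theorem shows that this polynomial has $n-b$ zeros in $|y|<1-\eta$ and $n-a$ zeros in $|y|<1+\eta$. Since $a<i\leq b$, its $i$th largest zero has modulus in $[1-\eta,1+\eta]$.
\end{proof}

\begin{thm}\label{thm-lower}
Let $A\in\C^{n\times n}$, and let $W$ have independent entries, uniformly distributed on the unit circle. Then, for all $k\in[n]$,
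\[
\gamma_1\dotsm\gamma_k\leq\exp\E\log\Lambda_k(W\circ A)\leq\rho_k(|A|)\leq\rho_k(\pat A)\,\gamma_1\dotsm\gamma_k\enspace.
\]
\end{thm}
\begin{proof}
Only the first inequality remains to be proved. We may assume that $A\geq0$ and $\Gamma_k(A)>0$. On the nonnegative matrices with a given pattern, $\Gamma_k$ is continuous by Lemma~\ref{lem-trop}(a), and $A\mapsto\E\log\Lambda_k(W\circ A)$ is upper semicontinuous by Fatou's lemma. So it suffices to treat the dense set of matrices covered by Lemma~\ref{lem-generic}. Put
\[
\varphi(z)=\E\log\Lambda_k(W\circ A^{[z]})-(\re z)\log\Gamma_k(A)\enspace.
\]
This is an average of subharmonic functions that are locally uniformly bounded above, so it is subharmonic. It is bounded above on $\{\re z>0\}$ by Lemma~\ref{lem-trop}. It depends only on $\re z$, because the law of each entry of $W$ is invariant under rotation. Lemma~\ref{lem-pl}, applied to $\varphi(1+z)$, gives $\varphi(x)\leq\varphi(1)$ for all $x>1$. By Lemma~\ref{lem-generic}, $\varphi(x)\to0$ as $x\to+\infty$. Therefore $\varphi(1)\geq0$.
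\end{proof}

The case $k=1$ contains both halves of~\eqref{e-friedland}. The first inequality is an equality for diagonal matrices.

\section{Optimality of the explicit bound and comparison with P\'olya's bound}\label{sec-opt}

By Theorem~\ref{thm-main}, the best constant $C_{n,k}$ for all $n\times n$ matrices is the maximum of $\Lambda_k$ over the phase matrices of order $n$. By Lemma~\ref{lem-mono}, it is nondecreasing in $n$. We measure the loss in~\eqref{e-explicit} by
\[
\delta(n,k)=\log\frac{(n/\sqrt k)^k}{C_{n,k}}\geq0\enspace.
\]
In this section, all the constants implied by $O(\cdot)$ are absolute.

\begin{thm}\label{thm-full}
Let $1\leq k\leq n$.
\begin{itemize}
\item[(a)] If $k$ divides $n^2$, then $\delta(n,k)=0$.
\item[(b)] $\delta(n,k)$ is bounded by an absolute constant.
\item[(c)] More precisely, $\delta(n,k)=O(k/n+n^{-1/10})$.
\item[(d)] If $n\geq3$ is odd, then $\delta(n,2)>0$.
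\end{itemize}
\end{thm}

We shall use the elementary inequality
\begin{equation}\label{e-log}
\log(1+x)\geq x-x^2\qquad(x\geq-1/2)\enspace.
\end{equation}
Call a family of integers \emph{balanced} if any two of them differ by at most one. Balanced positive integers $m_1,\dots,m_h$ with mean $N$ are at least $N/2$, and their variance is at most $1/4$. So~\eqref{e-log} gives
\begin{equation}\label{e-balanced}
m_1\dotsm m_h\geq N^h\exp\big(-h/(4N^2)\big)\enspace.
\end{equation}

\subsection{Matrices with blocks of rank one}

\begin{prop}\label{prop-block}
Let $k=p^2s\leq n$, where $p$ and $s$ are positive integers. Then $\delta(n,k)\leq sk^2/(4n^2)$, and $\delta(n,k)=0$ if $ps$ divides $n$.
\end{prop}
\begin{proof}
Write $n$ as a sum of balanced integers $N_{i,\alpha}$, with $i\in[p]$ and $\alpha\in[s]$. Their mean is $N=n/(ps)\geq p$, so each of them is at least $p$.

Let $V$ be the block diagonal $n\times k$ matrix whose block $(i,\alpha)$ is $(\ee(jx/N_{i,\alpha}))$, with rows $x\in[N_{i,\alpha}]$ and columns $j\in[p]$. The columns of $V$ are orthogonal, and column $(i,\alpha,j)$ has squared norm $N_{i,\alpha}$. Let $S$ be the $k\times k$ matrix with entry $\ee(\alpha\beta/s)$ in each position $((i,\alpha,j),(j,\beta,i))$, and zeros elsewhere. Then $S/\sqrt s$ is unitary.

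The entry of $Z=VSV^*$ in position $((i,\alpha,x),(j,\beta,y))$ is
\[
\ee\big(jx/N_{i,\alpha}+\alpha\beta/s-iy/N_{j,\beta}\big)\enspace,
\]
so $Z$ is a phase matrix. Its nonzero eigenvalues are those of $SV^*V$, whence
\[
\Lambda_k(Z)=|\det(SV^*V)|=s^{k/2}\prod_{i,\alpha}N_{i,\alpha}^{\,p}\enspace.
\]
If $N$ is an integer, this equals $s^{k/2}N^k=(n/\sqrt k)^k$. In general, \eqref{e-balanced} shows that $\delta(n,k)\leq k/(4N^2)=sk^2/(4n^2)$.
\end{proof}

\subsection{Nearly flat partial isometries}
Proposition~\ref{prop-block} gives $\delta(n,k)\leq1/4$ when $k$ is a square. To cross the gaps between squares, we must raise the rank by an amount of order $\sqrt k$. We do so by a perturbation which, to first order, changes only the arguments of the entries.

\begin{prop}\label{prop-flat}
There is a positive integer $K$ with the following property. For all integers $1600\leq m\leq n$, there is a Hermitian matrix $U$ of order $n$, with eigenvalues in $\{0,1,-1\}$ and rank $\kappa\in[m-75,m]$, such that
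\[
\sum_{x,y}\Big(|U_{x,y}|-\frac{\sqrt m}{n}\Big)^2\leq K\enspace.
\]
\end{prop}
\begin{proof}
Set
\[
q=\lfloor\sqrt m/2\rfloor\geq20,\quad w=\lfloor q/10\rfloor,\quad
R=\min(\lfloor m/4\rfloor-q^2,\,20w),\quad\kappa=4q^2+4R\enspace.
\]
Since $m\leq4q^2+8q+3$ and $80w\geq8q-72$, we have $m-75\leq\kappa\leq m$.

\emph{Step 1: the additional rank.}
Write $R$ as a sum of twenty integers $r_{g,h}\in[0,w]$, indexed by $g\in\mathbb Z/5\mathbb Z$ and $h\in\{0,1,2,3\}$. Take ten disjoint subsets $X_g,Y_g$ of $[q]$, each of cardinality $w$. Choose $X_{g,h}\subset X_g$ and $Y_{g,h}\subset Y_{g+h}$ of cardinality $r_{g,h}$.

For each $h$, let $T_h$ be the Hermitian $q\times q$ matrix whose submatrix on $X_{g,h}\times Y_{g,h}$ is $F_{r_{g,h}}/\sqrt{r_{g,h}}$ whenever $r_{g,h}>0$, and which vanishes outside these submatrices and their mirror images. Its principal submatrix on $E_h=\bigcup_g(X_{g,h}\cup Y_{g,h})$ is unitary, and $\sum_h\#E_h=2R$. No position carries a nonzero entry in two of the matrices $T_h$. Hence the entries $t_{i,j}$ of $T_0+\dots+T_3$ satisfy
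\begin{equation}\label{e-fourth}
t_{j,i}=\overline{t_{i,j}},\qquad|t_{i,j}|\leq1,\qquad\sum_{i,j}|t_{i,j}|^4\leq40\enspace.
\end{equation}

\emph{Step 2: the frequencies.}
Fix $i\in[q]$. Let $d_i\leq4$ be the number of indices $h$ with $i\in E_h$, and assign to these indices distinct integers $c_{i,h}$ with $-d_i<c_{i,h}\leq0$. We claim that $[2q]$ can be partitioned into $q$ ordered pairs $(a_{i,j},b_{i,j})$, $j\in[q]$, in such a way that
\begin{equation}\label{e-ap}
b_{i,j}-a_{i,j}=a_{i,j}-c_{i,h}\qquad\text{whenever }(T_h)_{i,j}\neq0\enspace.
\end{equation}
Indeed, at most $4w$ indices $j$ are constrained, each by a single $h$. The interval $(q/2,q-2]$ contains at least $q/2-2\geq4w$ integers. List the constrained indices by nonincreasing value of $c_{i,h}$, and give them strictly increasing values $a_{i,j}$ in this interval. The numbers $b_{i,j}=2a_{i,j}-c_{i,h}$ are then strictly increasing and lie in $(q,2q]$. The remaining elements of $[2q]$ can be paired arbitrarily.

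\emph{Step 3: the matrix.}
We have $\sum_i(2q+d_i)=\kappa/2\leq\lfloor n/2\rfloor$. Adding balanced nonnegative integers to the numbers $2q+d_i$, we obtain integers $N_i\geq2q+d_i$ with sum $\lfloor n/2\rfloor$, any two of which differ by at most $5$. Since $N_i\geq2q$ and $2q\leq\sqrt m<2q+2$, it follows that
\begin{equation}\label{e-sizes}
N_iN_j=O(n^2/m),\qquad(N_iN_j)^{-1/2}=\frac{\sqrt m}{n}\big(1+O(1/q)\big)\enspace.
\end{equation}
In $\bigoplus_i\C^{N_i}$, let $f(i,a)$ be the vector supported by the $i$th summand with coordinates $N_i^{-1/2}\ee(ax/N_i)$, $x\in[N_i]$. The vectors $f(i,a)$ with $i\in[q]$ and $-d_i<a\leq2q$ are orthonormal. For $t\in\C$, let
\[
G(t)=\frac1{\sqrt{1+|t|^2}}\begin{pmatrix}-\bar t&1\\1&t\end{pmatrix},\qquad
D(t)=\begin{pmatrix}t&0\\0&-\bar t\end{pmatrix}\enspace.
\]
The matrix $G(t)$ is unitary, $G(t)^*=G(\bar t)$, and $D(t)^*=D(\bar t)$. Define $U=U_1+U_2+U_3$, where
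\begin{align*}
U_1&=\sum_{i,j\in[q]}f(i,a_{i,j})f(j,a_{j,i})^*\otimes I_2\enspace,\\
U_2&=\sum_{i,j\in[q]}f(i,b_{i,j})f(j,b_{j,i})^*\otimes G(t_{i,j})\enspace,\\
U_3&=\sum_{h=0}^3\ \sum_{i,j\in E_h}f(i,c_{i,h})f(j,c_{j,h})^*\otimes D\big((T_h)_{i,j}\big)\enspace.
\end{align*}
These three matrices are Hermitian. They are supported by mutually orthogonal subspaces, of dimensions $2q^2$, $2q^2$ and $4R$, and each is unitary on its subspace. Indeed, $U_1$ and $U_2$ map the plane indexed by $(j,i)$ isometrically onto the plane indexed by $(i,j)$, while $U_3$ acts as the direct sum of the principal submatrices of $T_h$ and $-\overline{T_h}$ on $E_h$. So $U$ has rank $\kappa$ and eigenvalues in $\{0,1,-1\}$.

\emph{Step 4: the entries.}
Fix $i,j\in[q]$, $x\in[N_i]$ and $y\in[N_j]$. Put $t=t_{i,j}$ and
\[
\omega=\ee\big((b_{i,j}-a_{i,j})x/N_i-(b_{j,i}-a_{j,i})y/N_j\big)\enspace.
\]
Apply~\eqref{e-ap} to $(i,j)$ and to $(j,i)$. It shows that the $2\times2$ block of $U$ in position $((i,x),(j,y))$ is a scalar of modulus $(N_iN_j)^{-1/2}$ times
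\[
I_2+\omega G(t)+\bar\omega D(t)=
\begin{pmatrix}1+(t\bar\omega-\bar t\omega)&\omega\\ \omega&1+(t\omega-\bar t\bar\omega)\end{pmatrix}+O(|t|^2)\enspace.
\]
The two terms in parentheses on the diagonal are purely imaginary. Hence all four entries have modulus $1+O(|t|^2)$. By~\eqref{e-sizes} and~\eqref{e-fourth}, the sum to be estimated is
\[
\sum_{i,j\in[q]}4N_iN_j\,\frac m{n^2}\,O\big(q^{-2}+|t_{i,j}|^4\big)=O(1)\enspace.
\]
Finally, $U$ has order $2\lfloor n/2\rfloor$. If $n$ is odd, we append a zero row and a zero column, which adds $(2n-1)m/n^2\leq2$ to the sum.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-full}}
(a) Write $k=p^2s$ with $s$ squarefree. If $k$ divides $n^2$, then $p$ divides $n$ and $s$ divides $(n/p)^2$. So $s$ divides $n/p$, and Proposition~\ref{prop-block} applies.

\smallskip
(b) Let $L=4K+1600$ and $m=k+L$. If $m>n$, the matrix $F_n$ shows that $\delta(n,k)\leq\frac k2\log(n/k)\leq L/2$.

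Suppose now that $m\leq n$. Take $U$ from Proposition~\ref{prop-flat}, and a Hermitian phase matrix $Z$ with $U=Z\circ|U|$. The matrix $H=(\sqrt m/n)Z$ satisfies $\|H\|_F^2=m$ and $\|H-U\|_F^2\leq K$. Let $s_1\geq\dots\geq s_n$ be its singular values. Mirsky's inequality~\cite{mirsky} states that the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance. Thus
\[
\sum_{i\leq\kappa}(s_i-1)^2+\sum_{i>\kappa}s_i^2\leq K\enspace.
\]
As $\kappa-k\geq4K$, this forces $s_k\geq1/2$. It also gives
\[
\sum_{i\leq k}s_i^2\geq\frac k\kappa\sum_{i\leq\kappa}s_i^2\geq\frac k\kappa(m-K)\geq k-K\enspace.
\]
By~\eqref{e-log}, $\log s\geq\frac12(s^2-1)-\frac32(s-1)^2$ for $s\geq1/2$. Therefore $\sum_{i\leq k}\log s_i\geq-2K$. Since $H$ is Hermitian, the $s_i$ are the moduli of its eigenvalues. We obtain $\Lambda_k(Z)\geq e^{-2K}(n/\sqrt m)^k$, and so
\[
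\delta(n,k)\leq2K+\frac k2\log\frac mk\leq2K+\frac L2\enspace.
\]

\smallskip
(c) If $k\leq\sqrt n$, Proposition~\ref{prop-block} with $p=1$ gives $\delta(n,k)\leq n^{-1/2}$. In view of (b), it remains to prove that $\delta(n,k)=O(k/n+k^{-1/5})$ when $k$ is large and $n\geq4k$. Put
\begin{gather*}
N=\lfloor n/2\rfloor,\qquad u=\lfloor\sqrt k-k^{1/10}\rfloor,\qquad\theta=\sqrt k-u,\qquad h=\lfloor u\theta\rfloor,\\
k_1=u^2,\quad k_2=k-u^2-2h,\quad k_3=2h,\quad n_1=\lfloor Nu/\sqrt k\rfloor,\quad n_2=N-n_1\enspace.
\end{gather*}
Then $k^{1/10}\leq\theta<k^{1/10}+1$ and $\theta^2\leq k_2<\theta^2+2$. Moreover, $n_1\geq n/3\geq k$ and $n_2\geq2\theta\sqrt k\geq\max(k_2,h)$.

For $j=1,2$, let $Z_j$ be a phase matrix of order $n_j$ with $\Lambda_{k_j}(Z_j)=C_{n_j,k_j}$. Write $n_1$ as a sum of balanced integers $m_1,\dots,m_h$. Form the $n_1\times n_2$ matrix $Q$ by repeating $m_\ell$ times the $\ell$th row of $F_{n_2}$, for $\ell\in[h]$. Its nonzero singular values are the numbers $\sqrt{m_\ell n_2}$. The matrix
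\[
\begin{pmatrix}Z_1&0\\0&Z_2\end{pmatrix}\otimes\begin{pmatrix}1&1\\1&1\end{pmatrix}+
\begin{pmatrix}0&Q\\Q^*&0\end{pmatrix}\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix}
\]
is a phase matrix of order $2N\leq n$. Its nonzero eigenvalues are those of $2Z_1$, those of $2Z_2$, and the numbers $\pm2\sqrt{m_\ell n_2}$. Hence
\[
C_{n,k}\geq2^k\,C_{n_1,k_1}\,C_{n_2,k_2}\,n_2^h\,m_1\dotsm m_h\enspace.
\]
Set $(\mu_1,\mu_2,\mu_3)=kN^{-2}(n_1^2,n_2^2,2n_1n_2)$. We apply Proposition~\ref{prop-block}, with $s=1$ for $k_1$ and with $p=1$ for $k_2$, and then~\eqref{e-balanced}. This gives
\[
\delta(n,k)\leq k\log\frac n{2N}+\frac14\Big(\frac{k_1^2}{n_1^2}+\frac{k_2^3}{n_2^2}+\frac{h^3}{n_1^2}\Big)+\frac12\sum_{j=1}^3k_j\log\frac{k_j}{\mu_j}\enspace.
\]
The first term is $O(k/n)$, and the second is $O(k^2/n^2+k^{-3/5}+k^{-1/5})$.

For the last term, note that $\mu_1=(u-\varepsilon)^2$ and $\mu_2=(\theta+\varepsilon)^2$ for some $\varepsilon\in[0,k^{-1/2}]$, and that $\sum_j\mu_j=\sum_jk_j=k$. So $k_j-\mu_j=O(1)$ and $\mu_j\geq\theta^2$ for $j=1,2,3$. Using $\log x\leq x-1$, we conclude that
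\[
\sum_jk_j\log\frac{k_j}{\mu_j}\leq\sum_j\frac{(k_j-\mu_j)^2}{\mu_j}=O(k^{-1/5})\enspace.
\]

\smallskip
(d) Suppose that a phase matrix $Z$ has $\Lambda_2(Z)=n^2/2$, and let $s_1\geq s_2$ be its two largest singular values. Since $\Lambda_2(Z)\leq s_1s_2\leq\|Z\|_F^2/2=n^2/2$, the matrix $Z$ has rank $2$ and $s_1s_2=n^2/2$. These two properties are preserved when the columns are multiplied by scalars of modulus one. So we may assume that the first row is the all-ones vector $\mathbf 1$.

Let $v$ be a row that is not proportional to $\mathbf 1$. Either every row is proportional to $\mathbf 1$ or to $v$, or some row equals $\alpha\mathbf 1+\beta v$ with $\alpha\beta\neq0$. In the second case, the entries of $v$ lie in the intersection of two distinct circles, so $Z$ has only two distinct columns. After transposing if necessary, $Z$ therefore has $m$ rows proportional to a row $v_1$, and $n-m$ rows proportional to a row $v_2$. As $n$ is odd,
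\[
s_1^2s_2^2=m(n-m)\big(n^2-|\langle v_1,v_2\rangle|^2\big)<n^4/4\enspace,
\]
a contradiction.\qed

\subsection{Comparison with P\'olya's bound for polynomial roots}
The tropical eigenvalues of the companion matrix of a polynomial are the tropical roots of that polynomial~\cite{agm}. For such matrices, the constant derived from~\eqref{e-agm} in~\cite{agm} is $\min(k+1,n-k+1)$, whereas P\'olya's constant~\cite{ostrowski} is $\sqrt{(k+1)^{k+1}/k^k}$. Theorem~\ref{thm-main} closes this gap, and it applies equally to block companion matrices. The computation below is the one used by P\'olya, and for matrix polynomials in~\cite{ags}. We only need it for coefficients in the unit disk.

\begin{prop}
Let $A$ be the block companion matrix of a monic matrix polynomial of degree $d$ with $m\times m$ coefficients. Then, for all $k\in[md]$,
\[
\rho_k(\pat A)\leq\inf_{t>1}\;t^k\Big(1+\frac m{t^2-1}\Big)^{m/2}\enspace.
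\]
\end{prop}
\begin{proof}
Let $|Z|=\pat A$. A diagonal unitary similarity turns the superdiagonal blocks of $Z$ into identity matrices. So $\det(\zeta I-Z)=\det M(\zeta)$, where $M(\zeta)=\zeta^dI+\sum_{j<d}M_j\zeta^j$ and the entries of the $M_j$ have modulus at most one. By Parseval's identity, the squared norm of each row of $M(\zeta)$ has mean at most $t^{2d}(1+m/(t^2-1))$ on the circle $|\zeta|=t>1$. The result follows from~\eqref{e-jensen}, Hadamard's determinant inequality, and the concavity of the logarithm.
\end{proof}

For $m=1$, the choice $t^2=1+1/k$ gives exactly P\'olya's constant. Thus the upper bounds of Friedland, of P\'olya, and of Akian, Gaubert and Marchesini all follow from~\eqref{e-main}.

\end{document}
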